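\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}

\title[Germs and maximal subgroups]{Germs and maximal subgroups of
  generalised multi-edge spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tree automorphisms, branch groups, maximal subgroups, germs}
\subjclass[2020]{Primary 20E08; Secondary 20E28}

\begin{document}

\begin{abstract}
  Klopsch and Thillaisundaram proved that torsion generalised
  multi-edge spinal groups, and all groups commensurable with them,
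  have no proper subgroups that are dense in the profinite topology.
  The same theorem gives criteria for a generalised multi-edge spinal
  group to be regular branch and to lack the congruence subgroup
  property.  We give a short, self-contained proof of all three
  assertions.  It uses germs at the boundary of the tree, a single
  length estimate, and the fact that retracts of residually finite
  groups are closed.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix an odd prime $p$ and a regular $p$-adic rooted tree~$T$.
Pervova~\cite{Pe05} showed that every maximal subgroup of a torsion
GGS-group acting on $T$ has finite index.  Alexoudas, Klopsch and
Thillaisundaram~\cite{AKT} extended this to multi-edge spinal groups,
and Klopsch and Thillaisundaram~\cite{KT} to the class $\mathscr{C}$
of \emph{generalised multi-edge spinal groups}, now also called
multi-EGS groups.  This paper gives a simpler proof of the main
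theorem of~\cite{KT}.

Briefly, a group in $\mathscr{C}$ is generated by a rooted
automorphism $a$ of order~$p$ together with at most $p$ families of
directed automorphisms.  Each family has its own directing path, and
each directed generator is specified by a \emph{defining vector}
$(e_1,\ldots,e_{p-1}) \in \F_p^{\,p-1}$.  The vector is
\emph{constant} if all its entries agree, and \emph{symmetric} if
$e_i = e_{p-i}$ for all~$i$.  Full definitions are given in
Section~\ref{sec:prelim}.

\begin{example}
  One family gives a multi-edge spinal group, and one directed
  generator gives a GGS-group.  The extended Gupta--Sidki groups
  of~\cite{Pe07} have two families, each with one generator, and the
  two defining vectors coincide.
\end{example}

\begin{theorem} \label{thm:main}
  Let $G \in \mathscr{C}$.
  \begin{enumerate}
  \item[(1)] If some defining vector is non-constant, then $G$ is
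    regular branch over~$\gamma_3(G)$.  If $G$ is torsion, then $G$ is
    branch and just infinite.
  \item[(2)] If $G$ is torsion, then neither $G$ nor any group
    commensurable with~$G$ has a proper subgroup that is dense in the
    profinite topology.
  \item[(3)] If some defining vector is non-symmetric, and two
    generators from distinct families have the same defining vector,
    then $G$ does not have the congruence subgroup property.
  \end{enumerate}
\end{theorem}

This contains~\cite[Theorem~1.4]{KT}, where a non-constant or
non-symmetric vector is required in \emph{every} non-empty family.
That one such vector suffices was shown by Thillaisundaram and
Uria-Albizuri~\cite{TU}, whose arguments build on those of~\cite{KT}.
Thus the statement is known, and our contribution is the proof, which
quotes no result about groups acting on trees.

For part~(2) we keep Pervova's overall plan: project a proper dense
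subgroup to deeper and deeper vertices until it contains all the
generators.  The steps are carried out differently.
\begin{itemize}
\item A directed element is found in a projection by taking one power
  of one element and reading off its germ at a boundary point
  (Lemma~\ref{lem:orbit}).  This replaces the induction on length and
  order in~\cite[Proposition~5.3]{KT}.
\item Given $a$ and a conjugate $b^h$ of a directed element~$b$, we
  take $h$ of minimal length and pass to its germ, which commutes
  with~$b$ (Lemma~\ref{lem:pair}).  This replaces the two theta maps,
  which shorten a commutator rather than a conjugating element, and
  the case distinctions in~\cite[Theorem~4.1 and Proposition~5.4]{KT}.
\item One elementary lemma on subdirect products
  (Lemma~\ref{lem:subdirect}) shows that projections stay proper and
  also deals with commensurable groups.  For the first point,
  \cite{KT} refers to Francoeur and Garrido~\cite{FG}; a more general
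  theorem is due to Francoeur~\cite{Fr}.  For the second, \cite{AKT}
  and~\cite{KT} use results of Grigorchuk and Wilson~\cite{GW} and the
  congruence subgroup property of GGS-groups.
\end{itemize}
In part~(1), a centraliser argument treats all defining vectors at
once and needs no normal forms.  In part~(3), germs supply the
required finite quotient directly.

Later work on maximal subgroups covers non-torsion GGS-groups, by
Francoeur and Thillaisundaram~\cite{FT}, and many constant spinal
groups, by Garciarena and Petschick~\cite{GP}.  Francoeur and
Leemann~\cite{FL} recover Pervova's theorem from the subgroup
induction property.  The spinal groups treated in these papers have a
single directing path.

Several of our ingredients have earlier sources.  Bartholdi and
Siegenthaler~\cite[Section~6]{BS} used germs to construct finite
quotients that do not factor through any level of the tree.  The
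commutator identities in Section~\ref{sec:branch} and the module
argument in Proposition~\ref{pro:derived} go back to work on
GGS-groups; see Fern\'andez-Alcober and Zugadi-Reizabal~\cite{FZ}.
The elements in Proposition~\ref{pro:CSP} are a variant of those
in~\cite{Pe07,KT}.  That retracts of residually finite groups are
closed is a standard fact (see~\cite{Mi}), and a structure theorem for
subdirect products of just infinite groups is proved in~\cite{GLN}.

\section{Preliminaries} \label{sec:prelim}

The vertices of $T$ are the finite words over the alphabet $X = \F_p$,
the $n$th level is~$X^n$, and the boundary $\partial T$ consists of
the infinite words.  Groups act on the right, $g^h = h^{-1}gh$ and
$[g,h] = g^{-1}g^h$.  The \emph{section} $g|_v$ of $g \in \Aut(T)$ at
a vertex $v$ is defined by $(vw)^g = v^g w^{g|_v}$.  We have
\begin{equation} \label{equ:product}
  (gh)|_v = g|_v \, h|_{v^g},
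\end{equation}
and therefore
\begin{equation} \label{equ:conjugate}
  (g^h)|_{v^h} = (g|_v)^{h|_v} \qquad \text{if $g$ fixes $v$.}
\end{equation}
We write $v * g$ for the automorphism that acts as $g$ on the subtree
rooted at~$v$ and fixes all other vertices.

\subsection{Subgroups of $\Aut(T)$}
For $M \le \Aut(T)$, let $\Stab_M(n)$ be the pointwise stabiliser
of~$X^n$ in~$M$.  The \emph{projection} of $M$ at $v$ is the group
\[
  M_v = \{ m|_v \mid m \in M, \ v^m = v \}.
\]
Note that $(M_u)_v = M_{uv}$.

Let $G \le \Aut(T)$ be transitive on every level and contain all
sections of its elements.  Taking sections identifies $\Stab_G(n)$
with a subgroup of the direct power~$G^{X^n}$.  The group $G$ is
\emph{fractal} if $G_v = G$ for all~$v$.  It is \emph{branch} if, for
every~$n$, its elements of the form $v*g$ with $v \in X^n$ generate a
subgroup of finite index.  A fractal group $G$ is \emph{regular branch
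over} a non-trivial finite-index subgroup $K \le \Stab_G(1)$ if
$x * K \le K$ for all $x \in X$.  In this case $K^{X^n}$ is a
finite-index subgroup of $\Stab_G(n)$ for every~$n$, so $G$ is branch.
The \emph{congruence subgroup property} asks that every finite-index
subgroup of $G$ contain some $\Stab_G(n)$.

An infinite group is \emph{just infinite} if its non-trivial normal
subgroups have finite index.  Two groups are \emph{commensurable} if
they have isomorphic finite-index subgroups.  A subgroup $M$ of a
group $H$ is \emph{dense} (in the profinite topology of~$H$) if
$MN = H$ for every finite-index normal subgroup $N$ of~$H$.  The
following facts are immediate from the definition, on passing to
normal cores where necessary.  A dense subgroup of finite index is the
whole group.  Epimorphisms map dense subgroups to dense subgroups.  If
$M$ is dense in $H$ and $L \le H$ has finite index, then $M \cap L$ is
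dense in~$L$.

\subsection{The class $\mathscr{C}$}
Let $a$ be the rooted automorphism given by $(xw)^a = (x+1)w$ for
$x \in X$.  For each $j \in X$ choose a subspace
$E_j \le \F_p^{\,p-1}$, not all of them zero.  Every
$(e_1,\ldots,e_{p-1}) \in E_j$ is the \emph{defining vector} of a
unique automorphism $b$ that fixes the first level and satisfies
\[
  b|_j = b, \qquad b|_{j+i} = a^{e_i} \quad \text{for $i \ne 0$};
\]
indices are read modulo~$p$.  These automorphisms form an elementary
abelian group $B_j \cong E_j$.  We call the elements of
$\bigcup_j B_j$ \emph{directed}, and we put
\[
  G = \big\langle \{a\} \cup \textstyle\bigcup_{j \in X} B_j \big\rangle .
\]
This is a generalised multi-edge spinal group in \emph{standard form};
the family $\mathbf{b}^{(k)}$ of~\cite{KT} is a basis of~$B_{1-k}$.
The class $\mathscr{C}$ consists of the conjugates of such groups in
$\Aut(T)$.  Conjugation only relabels the tree, so from now on $G$ is
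in standard form.  We write $S = \Stab_G(1)$.

All sections of elements of $G$ lie in~$G$.  As $G$ acts on $X$
through~$\langle a \rangle$, the group $S$ is the stabiliser of each
$x \in X$, and each $G/\Stab_G(n)$ is a finite $p$-group.  In
particular, $G$ is residually finite, and if $G$ is torsion then it is
a $p$-group.  Conjugation by $a$ shifts the first-level sections of
elements of $S$ cyclically.  For $b \in B_j$ with defining vector
$(e_1,\ldots,e_{p-1})$ we put
\[
  \hat b = b^{a^{-j}} = (b, a^{e_1}, \ldots, a^{e_{p-1}}) \in S \le G^X,
\]
where the coordinates are indexed by $0,1,\ldots,p-1$.  These elements
and their shifts show that $s \mapsto s|_x$ maps $S$ onto $G$ for
every $x \in X$.  By induction, $G$ is fractal and transitive on every
level; in particular it is infinite.

We need the easy half of the known torsion criterion;
compare~\cite{Vo}.

\begin{lemma} \label{lem:torsion}
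  Suppose that $G$ is torsion, and let $b \ne 1$ be directed.  Then
  the entries of the defining vector of $b$ add up to zero.
  Consequently, this vector is non-constant and has at least two
  non-zero entries.
\end{lemma}

\begin{proof}
  Define $\varepsilon \colon G \to \F_p$ by
  $g \in S a^{\varepsilon(g)}$.  By~\eqref{equ:product}, the maps
  $\varepsilon_n(g) = \sum_{v \in X^n} \varepsilon(g|_v)$ are
  homomorphisms.  Suppose that the sum $\sigma$ of the entries is
  non-zero, and put $g = ab$.  Then $\varepsilon_0(g) = 1$ and
  $\varepsilon_n(g) = \sigma$ for $n \ge 1$.  If $\langle g \rangle$
  is transitive on~$X^n$, then $g^{p^n}$ fixes each $v \in X^n$ and
  shifts the children of $v$ by $\varepsilon_n(g) \ne 0$, so
  $\langle g \rangle$ is transitive on~$X^{n+1}$.  Hence $g$ has
  infinite order, a contradiction.
\end{proof}

\section{Branch structure and germs} \label{sec:properties}

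\subsection{Branch structure} \label{sec:branch}
Put $K = \gamma_3(G)$.  For $H \trianglelefteq G$ we define
\[
  H^\circ = \{ g \in G \mid 0 * g \in H \}.
\]
This is a normal subgroup of~$G$, because $(0*g)^s = 0 * g^{s|_0}$ for
$s \in S$.  Conjugating by powers of $a$ gives $x * H^\circ \le H$ for
all $x \in X$.

Let $b,c,d$ be directed, and let $(f_1,\ldots,f_{p-1})$ and
$(e_1,\ldots,e_{p-1})$ be the defining vectors of $b$ and~$d$
respectively.  Since powers of $a$ commute, for $i \ne 0$ we have
\begin{equation} \label{equ:commutators}
  [\hat c, \hat b] = 0 * [c,b], \qquad
  [\hat d^{\,a^i}, \hat b] =
  \big( 0 * [a^{e_{-i}}, b] \big) \big( i * [d, a^{f_i}] \big).
\end{equation}

\begin{proposition} \label{pro:gamma3}
  If some directed element $d$ has a non-constant defining vector,
  then $G$ is regular branch over~$K$.
\end{proposition}

\begin{proof}
  The group $G/K$ is nilpotent and generated by finitely many elements
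  of finite order, so it is finite.  Also $1 \ne K \le S$.  It remains
  to prove that $K \le K^\circ$.  Equivalently, we must show that the
  normal subgroup
  \[
    C = \{ g \in G \mid [z,g] \in K^\circ \text{ for all } z \in G' \}
  \]
  is equal to~$G$.

  Let $(e_1,\ldots,e_{p-1})$ be the defining vector of~$d$, and fix
  $i$ with $e_{-i} \ne 0$.  The elements of $S'$ whose first-level
  sections are trivial outside $\{0,i\}$ form a normal subgroup $W$
  of~$S$.  Its projection $W_0$ is normal in~$G$, and
  by~\eqref{equ:commutators} the generators of $G$ commute
  modulo~$W_0$.  Hence $G' \le W_0$.

  Suppose that $s \in S$ satisfies $s|_i \in C$.  Given $z \in G'$,
  choose $t \in W$ with $t|_0 = z$.  Then
  \[
    \big( 0 * [z, s|_0] \big) \big( i * [t|_i, s|_i] \big) = [t,s] \in K.
  \]
  The second factor lies in~$K$, because $t|_i \in G'$ and
  $s|_i \in C$.  So the first factor does too, and thus $s|_0 \in C$.
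  Applying this to the shifts of~$s$, we conclude:
  \begin{equation} \label{equ:all-or-none}
    \text{if one first-level section of $s \in S$ lies in $C$, then
      all of them do.}
  \end{equation}

  By~\eqref{equ:all-or-none}, the epimorphisms $S \to G/C$,
  $s \mapsto s|_x C$, have a common kernel.  Hence there is an
  automorphism $\theta$ of $G/C$ with $\theta(s|_0C) = s|_1C$ for all
  $s \in S$.  Shifting gives $\theta(s|_xC) = s|_{x+1}C$ for all~$x$,
  so $\theta^p = 1$.

  Assume that $a \notin C$.  Applying~\eqref{equ:all-or-none} to
  $\hat d$, we see that every $e_k$ is non-zero, and
  $\theta(a^{e_k}C) = a^{e_{k+1}}C$ for $1 \le k \le p-2$.  Thus
  $\theta$ restricts to an automorphism of the group
  $\langle aC \rangle$ of order~$p$.  The order of this restriction
  divides both $p$ and $p-1$, so it is trivial.  Hence
  $e_1 = \dots = e_{p-1}$, a contradiction.

  Therefore $a \in C$.  Applying~\eqref{equ:all-or-none} to $\hat b$
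  now gives $b \in C$ for every directed~$b$, and so $C = G$.
\end{proof}

\begin{corollary} \label{cor:just-infinite}
  If $G$ is torsion, then $G$ is branch and just infinite.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:torsion} and Proposition~\ref{pro:gamma3}, the
  group $G$ is regular branch over~$K$.  We finish with Grigorchuk's
  argument from~\cite{Gr}.  Let $1 \ne N \trianglelefteq G$, and let
  $g \in N$ move a vertex $v \in X^n$.  For $k,l \in v * K$, the
  element $k^g$ commutes with $k$ and~$l$, so
  $[k,l] = [[g,k],l] \in N$.  Hence $v * K' \le N$, and by level
  transitivity $(K')^{X^n} \le N$.  Since $K$ is finitely generated
  and torsion, $K/K'$ is finite.  Thus $N$ has finite index in~$G$.
\end{proof}

This proves part~(1) of Theorem~\ref{thm:main}.  For part~(3) we need
the following refinement.

\begin{proposition} \label{pro:derived}
  If some directed element $d$ has a non-symmetric defining vector,
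  then $0 * G' \le G'$.
\end{proposition}

\begin{proof}
  Let $(e_1,\ldots,e_{p-1})$ be the defining vector of~$d$, and choose
  $i$ such that $e_{-i} \ne e_i$ and $e_{-i} \ne 0$.  Put $z = [a,d]$.
  Then $[a^k,d] \equiv z^k$ modulo $K$ for all~$k$; in particular
  $z^p \in K$.  Proposition~\ref{pro:gamma3} gives $K^X \le G'$.

  Regard $V = (\langle z \rangle K)^X / K^X$ as a right
  $\F_p\langle a \rangle$-module.  Let $U$ be the submodule
  represented by elements of~$G'$, and let $y \in V$ be the image
  of~$0*z$.  The second identity in~\eqref{equ:commutators}, with
  $b = d$, shows that $y(e_{-i} - e_i a^i) \in U$.  As
  \[
    (e_{-i} - e_i a^i)^p = e_{-i} - e_i \ne 0
    \qquad \text{in $\F_p\langle a \rangle$,}
  \]
  it follows that $y \in U$, that is, $z \in (G')^\circ$.

  Hence $(G')^\circ$ contains $[d,a^k]$ for all~$k$.
  By~\eqref{equ:commutators}, it then contains $[a^{e_{-i}},b]$ and
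  $[c,b]$ for all directed $b$ and~$c$.  Thus $G/(G')^\circ$ is
  abelian, as required.
\end{proof}

\subsection{Germs and the congruence subgroup property}
Write $\xi_n$ for the prefix of length $n$ of a point
$\xi \in \partial T$.

\begin{lemma} \label{lem:germs}
  Let $g,h \in G$ and $\xi \in \partial T$.
  \begin{enumerate}
  \item[(1)] The words $\xi$ and $\xi^g$ differ in only finitely many
    letters.
  \item[(2)] The sequence of sections $g|_{\xi_n}$ is eventually
    constant.  Its eventual value $g|_\xi$, the \emph{germ} of $g$
    at~$\xi$, lies in $B_j$ if $\xi$ ends in $jjj\cdots$, and is
    trivial if $\xi$ is not eventually constant.
  \item[(3)] We have $(gh)|_\xi = g|_\xi \, h|_{\xi^g}$, and only
    finitely many germs of $g$ are non-trivial.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each generator changes at most one letter of~$\xi$.  All germs of
  $a$ are trivial.  An element $b \in B_j$ has germ $b$ at $jjj\cdots$
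  and trivial germs at all other points.  The assertions follow
  from~\eqref{equ:product}, by induction on the length of a word in
  the generators.
\end{proof}

Let $B = \prod_{j \in X} B_j$ be the external direct product, a finite
abelian group, and identify each $B_j$ with its factor in~$B$.  By
Lemma~\ref{lem:germs}, the map
\[
  \beta \colon G \to B, \qquad \beta(g) = \prod_{\xi \in \partial T} g|_\xi,
\]
is a homomorphism.  It satisfies $\beta(b) = b$ for every
directed~$b$, so it is onto.

\begin{proposition} \label{pro:CSP}
  Under the hypotheses of Theorem~\textup{\ref{thm:main}(3)}, the
  finite-index subgroup $\ker \beta$ contains no level stabiliser
  of~$G$.
\end{proposition}

\begin{proof}
  Let $b \in B_j$ and $c \in B_k$, with $j \ne k$, have the same
  non-zero defining vector.  Put $w = bc^{-1}$ and
  $P = \langle w \rangle G'$.  We have
  $0 * w = \hat b \hat c^{-1} \in wG'$, so
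  Proposition~\ref{pro:derived} gives $0 * P \le P$.  By induction,
  $0^n * w \in \Stab_G(n)$ for every~$n$.  This element has the same
  non-trivial germs as~$w$, at translated points.  Hence
  $\beta(0^n * w) = \beta(w) \ne 1$.
\end{proof}

This proves part~(3) of Theorem~\ref{thm:main}.

\section{Generators in projections} \label{sec:generators}

\subsection{Directed elements}
The first lemma finds directed elements in the projections of a
subgroup.

\begin{lemma} \label{lem:orbit}
  Suppose that $G$ is torsion.  Let $M \le G$ and $C \le B$ satisfy
  $\beta(M) \not\le C$.  Then some projection $M_v$ contains a
  directed element that does not lie in~$C$.
\end{lemma}

\begin{proof}
  Take $g \in M$ with $\beta(g) \notin C$.  All orbits of
  $\langle g \rangle$ on $\partial T$ are finite.  Grouping the
  factors of $\beta(g)$ by orbits, we find an orbit $O$ such that
  $c = \prod_{\eta \in O} g|_\eta \notin C$.  Let $\xi \in O$ and
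  $h = g^{|O|} \in M$.  By Lemma~\ref{lem:germs}, we have
  $h|_\xi = c$, and $c$ is directed.  Since $h$ fixes~$\xi$, it
  follows that $c = h|_{\xi_n} \in M_{\xi_n}$ for large~$n$.
\end{proof}

\subsection{Length reduction}
For $g \in G$, let $\ell(g)$ be the least number of directed factors
needed to write $g$ as a product of directed elements and powers
of~$a$.  Then $\ell(gh^{-1}) \le \ell(g) + \ell(h)$, and $\ell(g) = 0$
exactly when $g \in \langle a \rangle$.  By~\eqref{equ:product}, each
directed factor of $g$ contributes a directed factor to one
first-level section and powers of $a$ to the others.  Hence
\begin{equation} \label{equ:length}
  \sum_{x \in X} \ell(g|_x) \le \ell(g).
\end{equation}
We also note that, by shifting, for $M \le G$ and $x \in X$,
\begin{equation} \label{equ:shift}
  \text{if $a \in M$, then $s|_y \in M_x$ for all $s \in M \cap S$ and
    all $y \in X$.}
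\end{equation}

\begin{lemma} \label{lem:pair}
  Let $\mathcal{D}$ be a set of subgroups of $G$ that is closed under
  conjugation in $G$ and under taking projections.  Let $b \in B_j$
  have a defining vector with at least two non-zero entries.  If some
  member of $\mathcal{D}$ contains $a$ and a conjugate of~$b$, then
  some member of $\mathcal{D}$ contains $a$ and~$b$.
\end{lemma}

\begin{proof}
  Among all pairs $(M,h) \in \mathcal{D} \times G$ with $a, b^h \in M$,
  choose one with $\ell(h)$ minimal.  Let $x,y \in X \smallsetminus
  \{j\}$ be distinct letters with $b|_x \ne 1$ and $b|_y \ne 1$.
  Applying~\eqref{equ:conjugate} and~\eqref{equ:shift} to~$b^h$, we
  obtain
  \[
    b^{h|_j}, \ a^{h|_x}, \ a^{h|_y} \in M_j.
  \]
  The conjugate of $M_j$ by $(h|_y)^{-1}$ belongs to $\mathcal{D}$ and
  contains $a$ and $b^{h|_j (h|_y)^{-1}}$.  Thus~\eqref{equ:length}
  and minimality give
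  \[
    \ell(h|_j) + \ell(h|_x) + \ell(h|_y) \le \ell(h)
    \le \ell(h|_j) + \ell(h|_y).
  \]
  Hence $h|_x \in \langle a \rangle$, and so $a \in M_j$.  As
  $\ell(h|_j) \le \ell(h)$, the pair $(M_j, h|_j)$ is again minimal.

  Repeating the argument shows that $M_v$ contains $a$ and $b^{h|_v}$
  for every vertex $v = jj \cdots j$.  If $v$ is long enough, then
  $h|_v \in B_j$ by Lemma~\ref{lem:germs}.  Since $B_j$ is abelian,
  $b^{h|_v} = b$.
\end{proof}

\section{Maximal subgroups} \label{sec:maximal}

We begin with a lemma about abstract groups.

\begin{lemma} \label{lem:subdirect}
  Let $\Gamma$ be a residually finite, just infinite group, and let
  $M \le L \le \Gamma^n$.  Suppose that $M$ is dense in the profinite
  topology of~$L$ and maps onto each of the $n$ factors.  Then
  $M = L$.
\end{lemma}

\begin{proof}
  We use induction on~$n$, the case $n = 1$ being clear.  Let
  $\pi \colon \Gamma^n \to \Gamma^{n-1}$ forget the last coordinate,
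  and put $R = L \cap \ker \pi$.  By induction $\pi(M) = \pi(L)$, so
  $L = RM$.  Since $M$ maps onto the last factor,
  $M \cap R = M \cap \ker \pi$ is normal in $\ker \pi \cong \Gamma$.

  If $M \cap R \ne 1$, then $|L : M| = |R : M \cap R|$ is finite, and
  density gives $M = L$.

  If $M \cap R = 1$, there is a retraction $\rho \colon L \to M$ with
  kernel~$R$.  Let $r \in R$, and let $N$ be a finite-index normal
  subgroup of~$L$.  By density, $r = mk$ with $m \in M$ and
  $k \in N \cap \rho^{-1}(N \cap M)$.  Then $1 = \rho(r) = m\rho(k)$,
  so $m \in N$ and $r \in N$.  As $L$ is residually finite, $r = 1$.
  Thus $R = 1$ and $M = L$.
\end{proof}

For the rest of the paper $G$ is torsion.  By
Corollary~\ref{cor:just-infinite}, the lemma applies with
$\Gamma = G$.

\begin{proposition} \label{pro:proper}
  If $M$ is a proper dense subgroup of~$G$, then so is $M_v$ for every
  vertex~$v$.
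\end{proposition}

\begin{proof}
  It is enough to treat $v = x \in X$.  The group $M \cap S$ is dense
  in~$S$, so its image $M_x$ is dense in~$G$.  Since $MS = G$, the
  group $M$ is transitive on~$X$.  By~\eqref{equ:conjugate}, its
  first-level projections are therefore conjugate in~$G$.  If one of
  them were equal to~$G$, then all would be.
  Lemma~\ref{lem:subdirect}, applied to $M \cap S \le S \le G^X$,
  would then give $S \le M$ and hence $M = G$.
\end{proof}

\begin{theorem} \label{thm:dense}
  The group $G$ has no proper dense subgroup.
\end{theorem}

\begin{proof}
  Assume that the set $\mathcal{D}$ of proper dense subgroups of $G$
  is non-empty.  It is closed under conjugation and, by
  Proposition~\ref{pro:proper}, under taking projections.  Every
  $M \in \mathcal{D}$ is transitive on $X$ and satisfies
  $\beta(M) = B$.

  By Lemma~\ref{lem:orbit} with $C = 1$, some $M \in \mathcal{D}$
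  contains a non-trivial directed element $b$, say $b \in B_j$.
  Choose $x \ne j$ with $b|_x \ne 1$, choose $m \in M$ with $x^m = j$,
  and put $g = m|_x$.  Then $M_j$ contains $b|_j = b$ and
  $(b^m)|_j = (b|_x)^g$, and hence also~$a^g$.  So
  $(M_j)^{g^{-1}} \in \mathcal{D}$ contains $a$ and a conjugate
  of~$b$.  By Lemmas~\ref{lem:torsion} and~\ref{lem:pair}, some member
  of $\mathcal{D}$ contains $a$ and~$b$.

  Among the members of $\mathcal{D}$ that contain $a$ and~$b$, choose
  $M$ such that the subgroup
  \[
    C(M) = \prod_{k \in X} (M \cap B_k)
  \]
  of $B$ is as large as possible.  By~\eqref{equ:shift}, each
  first-level projection of $M$ contains all directed elements of~$M$,
  and it contains $a$ because $b \ne 1$.  By induction, every $M_v$
  contains $a$ and $b$ and satisfies $C(M_v) \ge C(M)$.  On the other
  hand, $C(M) \ne B$ because $M \ne G$.  So Lemma~\ref{lem:orbit}
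  yields a vertex $v$ with $C(M_v) \not\le C(M)$.  This contradicts
  the choice of~$M$.
\end{proof}

\begin{corollary} \label{cor:commensurable}
  Let $H$ be a group commensurable with~$G$.  Then $H$ has no proper
  dense subgroup.  In particular, every maximal subgroup of $H$ has
  finite index.
\end{corollary}

\begin{proof}
  The group $G'$ lies in $S$ and is normalised by~$a$, so $(G')_x$
  does not depend on $x \in X$.  If $b \ne 1$ is directed with
  defining vector $(e_1,\ldots,e_{p-1})$, then the first-level
  sections of $[\hat b, a]$ include $b^{-1}a^{e_{p-1}}$ and the
  elements $a^{e_{k-1}-e_k}$ for $2 \le k \le p-1$.  The vector is
  non-constant by Lemma~\ref{lem:torsion}, so $(G')_x$ contains $a$
  and~$b$.  Hence $(G')_x = G$.

  It follows by induction that the terms of the derived series satisfy
  \begin{equation} \label{equ:derived-series}
    G^{(n)} \le \Stab_G(n) \qquad \text{and} \qquad
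    (G^{(n)})_v = G \quad \text{for all $v \in X^n$.}
  \end{equation}
  Indeed, if the homomorphism $g \mapsto g|_v$ maps $G^{(n)}$
  onto~$G$, then it maps $G^{(n+1)}$ onto $G' \le S$.

  As $G$ is a finitely generated $p$-group, every $G^{(n)}$ has finite
  index in~$G$, and every finite-index subgroup of $G$ contains some
  $G^{(n)}$.  We may therefore regard $L = G^{(n)}$, for a
  suitable~$n$, as a finite-index subgroup of~$H$.

  Let $M$ be dense in~$H$.  Then $M \cap L$ is dense in
  $L \le G^{X^n}$.  By~\eqref{equ:derived-series}, its image in each
  factor is dense in~$G$, and hence equal to $G$ by
  Theorem~\ref{thm:dense}.  Lemma~\ref{lem:subdirect} gives $L \le M$.
  Thus $M$ has finite index in~$H$, and so $M = H$.  The last
  assertion holds because a maximal subgroup of infinite index is
  dense.
\end{proof}

This proves part~(2) and completes the proof of
Theorem~\ref{thm:main}.

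\end{document}
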